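\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Brane worlds without symmetry, gradient expansion, and inhomogeneous dark radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of brane-world cosmology with no symmetry are constructed. The constant which measures dark radiation in the homogeneous solutions is replaced by a free function of position, and flat space by any compact analytic Riemannian 3-manifold. The inhomogeneities may have large amplitude, provided that they are analytic and of long wavelength. If the effective cosmological constant on the brane is positive, then the solutions exist for all future time, the bulk is regular wherever it can influence the brane, and the gradient expansion converges uniformly in time. The Friedmann equation holds with a dark radiation term whose coefficient stays close to its initial value forever, and the Weyl anisotropic stress decays faster than the spatial curvature. In particular, the homogeneous solutions are nonlinearly stable against such perturbations.
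\end{abstract}

\maketitle

In the Ho\v{r}ava-Witten picture of the strongly coupled heterotic string~\cite{HW}, ordinary matter lives on a boundary of spacetime while gravity extends into the interior. Randall and Sundrum~\cite{RS} found that a $Z_2$-symmetric 3-brane of positive tension localizes the massless graviton if the five-dimensional bulk has a negative cosmological constant. Their model is the simplest setting in which to ask what an extra dimension does to cosmology.

For a homogeneous and isotropic universe the answer is known. Mukohyama~\cite{Mukohyama} solved the five-dimensional equations exactly. He recovered the standard Friedmann equation at low energy, up to a term proportional to $a^{-4}$ which he called dark radiation. Equivalent solutions, also with spatial curvature, were obtained in Refs.~\cite{BDEL,Kraus,Ida}. The constant coefficient of the new term is the mass of a black hole in the bulk~\cite{Kraus,Ida,MSM}, and a Birkhoff theorem shows that there are no other expanding solutions with this symmetry~\cite{BCG}.

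Much less is known when the symmetry is relaxed, because the equations projected on the brane~\cite{SMS} do not close. Langlois, Maartens, Sasaki and Wands~\cite{LMSW} showed that linear density perturbations of dark radiation can be followed on large scales without solving the bulk equations, but that the Weyl anisotropic stress is left undetermined. For the same reason, stability could be discussed on the brane only after making an assumption about this stress~\cite{SVF}. Kanno and Soda~\cite{KS} found a generalized dark radiation in a formal low-energy expansion, where it remains to be fixed by a condition in the bulk. The anisotropic solutions of Refs.~\cite{CMMS,FLSZ} are homogeneous, and their matter content is dictated by the geometry. (Related results concern linear modes of a de Sitter brane~\cite{GS,LMW,LS}, nonlinear stability of the toroidal black hole within a symmetry class and without a brane~\cite{DW}, and gradient and late-time expansions in four-dimensional general relativity~\cite{SB,Starobinsky,Friedrich,Rendall}.) To our knowledge, it has not been shown that the law of dark radiation holds in any future-complete inhomogeneous solution of the full five-dimensional problem. Here we construct such solutions, with the full number of free functions, and prove this law for them.

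\bigskip

We write the bulk equation as $R_{ab}=-4k^2g^{(5)}_{ab}$. Let $(v,x^i)$ be synchronous coordinates on the brane. We extend them along the future-directed null geodesics which enter the bulk orthogonally to the surfaces of constant $v$, and let $y\geq0$ be an affine parameter. In these Gaussian null coordinates~\cite{MI},
\begin{equation}
 ds_5^2=-F\,dv^2-2\,dv\,dy+\gamma_{ij}(dx^i+U^idv)(dx^j+U^jdv),
 \label{metric}
\end{equation}
with $F=1$ and $U=0$ on the brane $y=0$. All functions depend on all five coordinates. A prime denotes $\partial_y$, $D$ is the covariant derivative of $\gamma$, $\cR$ is its Ricci tensor with one index raised, and a hat denotes a trace-free part. Scalars in matrix equations multiply the unit matrix. We define the matrices $X$, $W$ and the covector $\zeta$ by
\begin{gather}
 \gamma'=2\gamma X,\qquad U'=2\gamma^{-1}\zeta, \label{def}\\
 \partial_v\gamma=2\gamma W+F\gamma X+\cL_U\gamma. \label{evol}
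\end{gather}
The vectors $N=\partial_y$ and $L=\partial_v-U^i\partial_i-\frac12F\partial_y$ are null, with $N\cdot L=-1$, and they satisfy
\begin{align*}
 \nabla_NN&=0, & \nabla_LN&=\zeta^i\partial_i+\tfrac12F'N, & \nabla_iN&=X^j{}_i\partial_j-\zeta_iN,\\
 \nabla_NL&=-\zeta^i\partial_i, & \nabla_LL&=\tfrac12D^iF\,\partial_i-\tfrac12F'L, & \nabla_iL&=W^j{}_i\partial_j+\zeta_iL .
\end{align*}
Hence the $(Ni)$, $(ij)$, $(NL)$ and $(NN)$ components of the bulk equation are, respectively,
\begin{gather}
 \zeta_i'+(\tr X)\zeta_i=D_jX^j{}_i-D_i\tr X, \label{Ni}\\
 2W'+(\tr X)W+(\tr W)X+2[X,W]+4k^2=-\cR-2\gamma^{-1}\bigl(D_{(i}\zeta_{j)}-\zeta_i\zeta_j\bigr), \label{ij}\\
 \tfrac12F''=4k^2+\tr W'+\tr(XW)+D^i\zeta_i+2\zeta^i\zeta_i, \label{NL}\\
 \tr X'+\tr X^2=0. \label{NN}
\end{gather}

Let the brane have tension $\lambda$ and carry finitely many perfect fluids with pressures $P_A=w_A\rho_A$, where $0\leq w_A\leq1/3$. This includes dust and radiation. We absorb a factor $\kappa_5^2/6$ into $\lambda$, $\rho_A$ and $P_A$. The extrinsic curvature with respect to the inward normal $N/2-L$ is fixed by the junction condition~\cite{Israel} to be
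\begin{equation}
 K_{\mu\nu}=-\Bigl(\lambda+\sum_A\rho_A\Bigr)g^{(4)}_{\mu\nu}-3\sum_A(\rho_A+P_A)u_{A\mu}u_{A\nu}.
 \label{junction}
\end{equation}
In terms of our variables this means that
\begin{equation}
 \zeta_i=K_{0i},\qquad W=\tfrac12X-(K^i{}_j),\qquad F'=-2K_{00}\qquad\text{at }y=0 .
 \label{bc}
\end{equation}
For each fluid, dropping the label, we put $\rho=n^{1+w}$, $h=(1+w)n^w$, $\pi_i=hu_i$ and $\cN=nu^0\sqrt{\det\gamma}$. The Euler equations are then
\begin{equation}
 \partial_v\cN=-\partial_i\Bigl(\cN\frac{u^i}{u^0}\Bigr),\qquad
 \partial_v\pi_i=-\partial_i(hu^0)-\frac{u^j}{u^0}(\partial_j\pi_i-\partial_i\pi_j).
 \label{euler}
\end{equation}
The system has the nested structure familiar from Ref.~\cite{CY}. Given $\gamma$ and the fluids at one value of $v$, Eqs.~(\ref{def}) and (\ref{Ni})--(\ref{NL}) are linear ordinary differential equations in $y$ for $\zeta$, $U$, $W$ and $F$. Then Eqs.~(\ref{evol}) and (\ref{euler}) give the time derivatives. We call these equations, with Eq.~(\ref{bc}), the reduced system. Equation~(\ref{NN}) is imposed at $v=0$ only.

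In these coordinates the solutions of Ref.~\cite{Mukohyama} read as follows. Let $a(0)=1$ and
\begin{equation}
 \Bigl(\frac{\dot a}{a}\Bigr)^2=m^2-k^2+\frac{\mu}{a^4},\qquad
 m=\lambda+\sum_A\frac{\rho_{A0}}{a^{3(1+w_A)}},\qquad b=m-\frac{\dot a}{a},
 \label{frw}
\end{equation}
with $\dot a>0$. Then $U=0$, $\gamma$ is a constant matrix times $r^2$, where $r=a(1-by)$, and $X$, $W$, $F$ take the values
\begin{equation}
 \bar X=\frac{r'}{r},\qquad \bar W=\frac{f}{2abr},\qquad
 \bar F=\frac{f}{a^2b^2}-\frac{2\partial_vr}{ab},\qquad f=k^2r^2-\frac{\mu}{r^2}.
 \label{background}
\end{equation}
(The constants called $k$ and $C$ in Ref.~\cite{Mukohyama} are our $2k$ and $-\mu/k^2$.) We take $0<\mu<k^2$. This says that the bulk has a horizon at $r_h=(\mu/k^2)^{1/4}$ and that the brane starts outside it, so that $b>0$. We also take $\lambda>k$, which in Ref.~\cite{Mukohyama} amounts to including a positive vacuum energy in the matter, and define
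\[
 H=\sqrt{\lambda^2-k^2},\qquad \alpha=\lambda+H,\qquad \beta=\lambda-H .
\]
As $v\to\infty$, $ae^{-Hv}$ tends to a positive constant, $b$ tends to $\beta$, and $\bar X$, $\bar W$, $\bar F$ tend to
\begin{equation}
 X_\infty=-\frac{\beta}{1-\beta y},\qquad W_\infty=\frac{\alpha}{2}(1-\beta y),\qquad F_\infty=(1-\alpha y)(1-\beta y).
 \label{limit}
\end{equation}
The errors are $O(e^{-3Hv})$ away from $y=1/\beta$. Note that $1/\alpha<1/\lambda<1/k<1/\beta$. The event horizon of the limiting de Sitter brane is at $y=1/\alpha$.

\bigskip

We now remove the symmetry. Let $(\Sigma,q)$ be any compact real-analytic Riemannian 3-manifold. Choose on it any analytic functions $0<\mu(x)<k^2$ and $\rho_{A0}(x)>0$, and any analytic covectors $\pi_{A0}(x)$. Through Eq.~(\ref{frw}), $a$, $b$ and $r$ become functions of $x$. Choose also any $q$-symmetric trace-free matrix field $\psi(y,x)$ which is analytic for $0\leq y\leq1/b(0,x)$ and vanishes at $y=0$. It describes the five polarizations of gravitational waves in the bulk. The initial data are
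\begin{equation}
 \gamma=\epsilon^{-2}R^2\,q\,e^{\epsilon^2\psi},\qquad \rho_A=\rho_{A0},\qquad \pi_A=\pi_{A0}\qquad\text{at }v=0 .
 \label{data}
\end{equation}
Here $R$ is determined by Eq.~(\ref{NN}), that is, by $R''=-\frac13R\tr\hat X^2$ with $R=1$ and $R'=-b(0,x)$ at $y=0$. The length scale of the inhomogeneities is $1/\epsilon$.

Fix a sufficiently large time $v_1$. Define $Y_*(v,x)$ by $r=r_h(x)/2$ for $v\leq v_1$, and by $Y_*=1/\lambda$ for $v>v_1$. Let $\cV$ be the region $v\geq0$, $0\leq y\leq Y_*$, $x\in\Sigma$. On the brane we introduce the local scale factor, expansion rate and shear by
\[
 \cA=\Bigl(\frac{\det\gamma}{\det\gamma|_{v=0}}\Bigr)^{1/6},\qquad
 \tfrac12\gamma^{-1}\partial_v\gamma=\cH+\sigma,\qquad \tr\sigma=0 .
\]
We denote by $T_{00}$ the total energy density of the fluids. We shall prove that the following statements hold for all sufficiently small $\epsilon>0$.

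(a) The data (\ref{data}) have a smooth development on $\cV$ which solves all the bulk, junction and Euler equations. A past-directed causal curve can leave $\cV$ only through $v=0$. The surfaces $y=Y_*$ at constant $v\leq v_1$ are trapped. The brane is future causally geodesically complete.

(b) The quantities $\epsilon^2\gamma/r^2$, $F$, $U$, $a^{3(1+w_A)}\rho_A$ and $\pi_A$ are power series in $\epsilon^2$ which converge uniformly on $\cV$. The leading term of the metric and of the densities is, at each $x$, the solution (\ref{frw})--(\ref{background}) with constants $\mu(x)$ and $\rho_{A0}(x)$.

(c) There is a function $\mu_\infty(x)=\mu(x)+O(\epsilon^2)$ such that, uniformly for all $v\geq0$ on the brane,
\begin{gather}
 \cH^2+\frac{\tr\cR}{6}-\frac{\tr\sigma^2}{6}=(\lambda+T_{00})^2-k^2+\frac{\cC}{\cA^4},\qquad
 \cC=\mu_\infty(x)+O(\epsilon^2e^{-Hv/4}), \label{friedmann}\\
 \sigma=-\frac{\hat\cR}{H}+O(\epsilon^2e^{-9Hv/4}),\qquad
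 \Pi\equiv\partial_v\sigma+3\cH\sigma+\hat\cR=O(\epsilon^2e^{-9Hv/4}). \label{shear}
\end{gather}

The proof uses the implicit function theorem around a homogeneous solution. We first choose function spaces, then show that the reduced system acts on them, and then invert its linearization. After that we patch the local solutions together and derive (c).

\bigskip

Let us start with the function spaces. Fix $x_0\in\Sigma$. Until the patching step, $a$, $b$, $r$ and barred quantities refer to the homogeneous solution with the constants at $x_0$. The variables $y$ and $x$ are allowed to be complex, while $v$ stays real. By a ray we mean a solution of $dy/dv=-\bar F/2$ at fixed $x$. We need a domain which rays can leave but cannot enter.

By Eq.~(\ref{limit}), we may take $v_1$ so large, uniformly in $x_0$, that $Y_*(v_1,x_0)>1/k$ and that the following quantities are bounded above by a negative constant for $v\geq v_1$: $b-k$, $\bar F(v,1/\lambda)$, $\bar F(v,1/k)$, and $\bar F'$ on $[0,1/k]$. Define $Y(v)$ by $r(v,Y)=r_h/4$ for $v\leq v_1$. Let it fall linearly to $1/k$ during a short interval $[v_1,v_2]$ and stay there afterwards. Then
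\[
 \bar F(v,Y)+2\dot Y\leq\text{const}<0 .
\]
Indeed, the left-hand side equals $f/(ab)^2$ on the first interval, $-\dot Y$ is large on the second, and $\dot Y=0$ on the third. Let $\Lambda$ exceed $3H+\sup|\bar F'|$, where the supremum is over all $v$ and a fixed complex neighborhood of $[0,Y(v)]$. Put $\ell(v)=\ell_0e^{-\Lambda\min(v,v_2)}$ and
\begin{gather*}
 d_1=\ell+\re y,\qquad d_2=Y-\re y,\qquad d_3=\ell-|\im y|,\\
 d_4=\tfrac12-c_1|y|+e^{\kappa v}\bigl(\tfrac12-|x|\bigr).
\end{gather*}
Here $0<\kappa\leq H/4$, and $\kappa<3w_AH$ for every $w_A>0$. Let $\Omega_v$ be the rectangle $d_1,d_2,d_3>0$ in the $y$-plane. We take $\ell_0$ small, and $c_1>0$ so small that $c_1|y|\leq1/4$ and $c_1|\bar F|\leq\kappa/8$ on every $\Omega_v$.

There is a $c>0$ such that, within $\Omega_v$, each $d_j$ decreases along rays at a rate of at least $c$ wherever $d_j\leq c$. For $d_1$ this follows from $\bar F(v,0)=1$, and for $d_2$ from the inequality above. For $d_3$ it follows from the choice of $\Lambda$ when $v<v_2$, and from $\re\bar F'<0$ when $v>v_2$. For $d_4$ we have $\dot d_4\leq\kappa(d_4-3/16)$.

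Our domain is the set where $d\equiv\min\{c,d_1,\dots,d_4\}$ is positive. It contains $\Omega_v\times\{|x|\leq1/2\}$ for every $v$. Decreasing $c$ if necessary, we have
\begin{equation}
 d(t,y(t),x)\geq\min\{c,\,d+c(v-t)\},\qquad
 d(v,\xi y,x)\geq\min\{c,\,d+c(1-\xi)|y|\},
 \label{depth}
\end{equation}
for $0\leq t\leq v$ and $0\leq\xi\leq1$, where $d=d(v,y,x)$ and $y(t)$ is the ray through $(v,y)$. The first inequality also holds along the line $y=0$. The second follows from the form of $d_4$ and the concavity of $d_1,d_2,d_3$ in $y$.

Consider functions on this domain which are continuous, and holomorphic in $(y,x)$. Write $\partial=(\partial_y,e^{-\kappa v}\partial_x)$. Following Walter's proof of the Cauchy-Kovalevskaya theorem~\cite{Walter}, we weight by the distance to the boundary and define Banach spaces $\cS_\eta$ and $\cB_\eta$ by
\[
 \|Z\|_{\cS_\eta}=\sup e^{\eta v}d^{1/2}|Z|,\qquad
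 \|Z\|_{\cB_\eta}=\sup e^{\eta v}|Z|+\|\partial Z\|_{\cS_\eta}.
\]
Clearly $\cB_\eta\subset\cS_\eta$, and multiplication by an element of $\cB_{\eta'}$ raises the index of either space by $\eta'$. In particular $\cB_0$ is a Banach algebra. Restriction to $y=0$ preserves both spaces. Differentiation gives bounded maps
\[
 \partial_y:\cB_\eta\to\cS_\eta,\qquad \partial_x:\cB_\eta\to\cS_{\eta-\kappa}.
\]

Integration recovers the lost derivative. Cauchy's estimate gives $|\partial Z|\leq\text{const}\cdot e^{-\eta v}d^{-3/2}$ for $Z\in\cS_\eta$. By Eq.~(\ref{depth}), integration through the layer $d<c$ turns $d^{-1/2}$ into a bounded quantity and $d^{-3/2}$ into $O(d^{-1/2})$. Thus, with $\nu=2H-\kappa$, the following maps are bounded:
\begin{equation}
\begin{aligned}
 Z&\mapsto\int_0^yZ\,dy, &&\cS_\eta\to\cB_\eta,\\
 Z&\mapsto\int_0^vZ(t,0,x)\,dt, &&\cS_\eta\to\cB_0\quad(\eta>0),\\
 Z&\mapsto JZ\equiv\int_0^ve^{-\Lambda(v-t)}Z(t,y(t),x)\,dt, \qquad&&\cS_\nu\to\cB_\nu .
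\end{aligned}
 \label{integrals}
\end{equation}
In the last line, the factor $e^{-\Lambda(v-t)}$ dominates the product of $e^{\nu(v-t)}$ and $\partial y(t)/\partial y$.

The first line has a consequence which we use repeatedly. Suppose that a linear equation in $y$ has coefficients in $\cB_0$, a source in $\cS_\eta$, and a value at $y=0$ in $\cB_\eta$. Gronwall's inequality bounds the solution by a multiple of $e^{-\eta v}$, and then the integrated equation puts it in $\cB_\eta$. The solution depends holomorphically on the coefficients.

\bigskip

Next, we write the reduced system in these spaces. Set
\[
 \gamma=\tau^{-1}r^2g,\qquad p=\tfrac12g',\qquad \phi=g|_{y=0}-1,
\]
where $\tau$ is a complex parameter, and remove the constant factor $\tau^{-3/2}$ from $\cN$. Let $\delta$ denote the deviation from the homogeneous solution, so that $\delta X=g^{-1}p$. The unknown is $\Psi=(p,\phi,\delta\cN_A,\pi_A)$. We require $p\in\cB_\nu$ and $\phi,\partial_x\phi,\delta\cN_A,\pi_A\in\cB_0$, with $p$ and $\phi$ symmetric. For small $(\Psi,\tau)$, each quantity in the following list is a holomorphic function of $(\Psi,\tau)$ with values in the stated space.

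First, $g=1+\phi+2\int_0^yp\,dy$ and $\partial_xg$ belong to $\cB_0$. Hence the Christoffel symbols are in $\cB_0$, $\gamma^{-1}\in\tau\cB_{2H}$, and $\cR\in\tau\cS_\nu$.

Second, $n$ and $u^0$ are determined by
\[
 a^3nu^0=\frac{\cN}{\sqrt{\det g}},\qquad (u^0)^2=1+\frac{\gamma^{ij}\pi_i\pi_j}{h^2}.
\]
The factor $\gamma^{-1}h^{-2}$ scales as $\tau a^{6w-2}$, which is bounded because $w\leq1/3$. Thus $a^3n$ and $u^0$ are in $\cB_0$, $u^i\in\tau\cB_H$, and the deviations $\delta K^i{}_j$, $\delta K_{00}$ and $K_{0i}$ are in $\cB_{3H}$. Moreover $hu^0\in\cB_{3wH}$ if $w>0$, and $hu^0-1\in\cB_{2H}$ if $w=0$. By the choice of $\kappa$, the right-hand sides of Eq.~(\ref{euler}) lie in $\cS_\eta$ for some $\eta>0$.

Third, the source of Eq.~(\ref{Ni}) is in $\cS_{\nu-\kappa}$. Hence $\zeta\in\cB_0$, and $U,U'\in\tau\cB_{2H}$. The right-hand side of Eq.~(\ref{ij}) is therefore in $\tau\cS_\nu$. Subtracting the homogeneous solution from Eqs.~(\ref{ij}) and (\ref{NL}), we obtain $\delta W,\delta F\in\cB_\nu$. The matrix $\gamma W$ is symmetric, because its transpose solves the same equation with the same boundary value.

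Finally, since $\partial_v\ln r=\bar W+\bar F\bar X/2$, Eq.~(\ref{evol}) becomes $\partial_vg=2g\,\delta W+\bar Xg\,\delta F+Fp+\cL_Ug$. This is equivalent to
\begin{equation}
\begin{gathered}
 \partial_vp-\tfrac12\bar Fp'=\tfrac12\bar F'p+\bigl(g\,\delta W+\tfrac12\bar Xg\,\delta F+\tfrac12p\,\delta F\bigr)'+\cL_Up+\tfrac12\cL_{U'}g,\\
 \partial_v\phi=(2g\,\delta W+p)|_{y=0}.
\end{gathered}
 \label{pphi}
\end{equation}
The first right-hand side is in $\cS_\nu$. The second is in $\cB_\nu$, and its $x$-derivative is in $\cS_{\nu-\kappa}$.

We add $\Lambda p$ to both sides of the first equation and invert the left-hand side with $J$. We integrate the second equation and Eq.~(\ref{euler}) in $v$. By Eq.~(\ref{integrals}), the reduced system takes the form
\begin{equation}
 \Psi=\cT(\Psi,\tau)+\Psi_{\rm in},
 \label{fixed}
\end{equation}
where $\cT$ is holomorphic and $\cT(0,0)=0$. The term $\Psi_{\rm in}$ consists of $e^{-\Lambda v}p(0,y(0),x)$ and the initial values of the other unknowns. Its norm is bounded by a constant times the supremum of the initial data over a fixed neighborhood of $\overline{\Omega_0}\times\{|x|\leq1\}$.

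\bigskip

We now show that $1-\partial_\Psi\cT(0,0)$ is invertible. At $\tau=0$ the linearized equations are
\begin{equation}
\begin{gathered}
 2\delta W'+\bar X(3\delta W+\tr\delta W)+\bar W(3p+\tr p)=0,\\
 \tfrac12\delta F''=\tr\delta W'+\bar X\tr\delta W+\bar W\tr p,\\
 \partial_vp=\bigl(\delta W+\tfrac12\bar Fp+\tfrac12\bar X\delta F\bigr)',
\end{gathered}
 \label{linear}
\end{equation}
together with
\begin{equation}
 \delta W=\tfrac12p-\delta K,\quad \delta F=0,\quad \delta F'=-2\delta K_{00},\quad \partial_v\phi=2p-2\delta K\quad\text{at }y=0 .
 \label{linearbc}
\end{equation}
Here $\delta K=(\delta K^i{}_j)$ and $\delta K_{00}$ are linear in $(\phi,\delta\cN_A)$, with coefficients $O(e^{-3Hv})$. The variables $\delta\cN_A$ do not evolve, and $\pi_A$ does not act back on the others. In Eqs.~(\ref{linear}) and (\ref{linearbc}), $x$ is only a parameter.

Drop $\delta K$ and $\delta K_{00}$ for the moment. Solving the first two equations, we can write the third as
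\[
 \partial_vp-\tfrac12\bar Fp'=\cK(v)p .
\]
The operator $\cK(v)$ is uniformly bounded in the supremum norm over any convex subdomain of $\Omega_v$ which contains $y=0$. Let $T(v,t)$ be the evolution operator on bounded holomorphic functions on the rectangles. The key estimate is
\begin{equation}
 \|T(v,t)\|\leq\text{const}\cdot e^{-9H(v-t)/4}.
 \label{decay}
\end{equation}

To prove it, we first use the limiting coefficients (\ref{limit}) on the final rectangle $\Omega=\Omega_{v_2}$. We show that every holomorphic mode $e^{-sHv}p(y)$ has $\re s>9/4$. The trace and the trace-free part decouple.

Let $p$ be a multiple of the unit matrix, and put $Q=p'+2X_\infty p$. Direct substitution in Eq.~(\ref{linear}) gives
\[
 \partial_vQ=\tfrac12F_\infty Q'+(F_\infty'-3W_\infty)Q .
\]
(This is the linearized form of Eq.~(\ref{bianchi}) below.) At $y=1/\alpha$ we have $F_\infty=0$, $F_\infty'=-2H$ and $W_\infty=H$. If $Q\not\equiv0$ vanishes there to order $j\geq0$, then $s=5+j$. If $Q\equiv0$, then $p(0)\neq0$. At $y=0$ we then have $p'=2\beta p$ and $\delta W'=-3Hp$, and the last line of Eq.~(\ref{linear}) gives $-sH=-3H-\lambda+\beta$. Thus $s=4$, which is the dark radiation mode.

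Let $p$ be trace-free, so that $\delta F=0$, and consider one component. In terms of
\[
 z=\frac{\beta(1-\alpha y)}{\alpha(1-\beta y)}
\]
we have $F_\infty\partial_y=-2Hz\partial_z$, $X_\infty=z'/(1-z)$ and $W_\infty=H/(1-z)$. The brane is at $z=\beta/\alpha<1$. Write $p=G'$, with $G=0$ at $z=0$. The last line of Eq.~(\ref{linear}) integrates to $\delta W=H(zG_z-sG-B)$, where $B$ is a constant. The first line becomes
\[
 2(1-z)\partial_z\delta W+3\delta W+3HG_z=0 .
\]
Suppose that $\re s\leq9/4$. Then the only power series solution is $G=B\sum_{j\geq1}G_jz^j$, with
\[
 G_1=\frac{3}{5-2s},\qquad G_{j+1}=\frac{(j-3/2)(j-s)}{(j+1)(j+5/2-s)}\,G_j ,
\]
and it converges for $|z|<1$. The boundary condition $\delta W=p/2$ requires $B+sG-2zG_z=0$ at $z=\beta/\alpha$. Comparing coefficients, we find
\begin{equation}
 B+sG-2zG_z=B(1-z)\Bigl(1-\sum_{j\geq1}e_j\omega_jz^j\Bigr),\qquad
 \omega_j=\prod_{i=1}^j\frac{i-s}{i+3/2-s},
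 \label{modes}
\end{equation}
where the positive numbers $e_j$ are defined by $1-\sqrt{1-z}=\sum_je_jz^j$.

Now $\omega_1=1-3/(5-2s)$ has real part less than $1$. For $j\geq2$ we have $|\omega_j|\leq1$, because $|1-s|\leq|7/2-s|$, $|2-s|\leq|5/2-s|$, and $|i-s|\leq|i+3/2-s|$ for $i\geq3$. Hence, for $0<z<1$, the last factor in Eq.~(\ref{modes}) has real part at least $\sqrt{1-z}$. Therefore $B=0$ and the mode vanishes.

To pass from modes to decay we use compactness. As in the theory of quasinormal modes~\cite{Warnick}, it comes from the redshift at the horizon. Rays traced backwards for any positive time map $\Omega$ into a compact subset of itself. By Montel's theorem, composition with this map is a compact operator, and it is continuous in norm as a function of the positive elapsed time. The limiting evolution operator $T_\infty(t)$ is the Dyson series built from these compositions and the bounded operator $\cK(\infty)$. Hence it too is compact and norm continuous for $t>0$.

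The nonzero spectrum of $T_\infty(1)$ thus consists of eigenvalues which can accumulate only at zero. Each eigenspace is finite-dimensional and invariant under $T_\infty(t)$, so it contains a mode. It follows that the spectral radius is less than $e^{-9H/4}$, and that $\|T_\infty(j)\|<e^{-9Hj/4}$ for some integer $j$. As $v\to\infty$, the rays converge uniformly and $\cK(v)$ converges in norm. Dominated convergence in the Dyson series then gives $T(v+j,v)\to T_\infty(j)$ in norm. Iterating, and using Gronwall's inequality on the remaining bounded intervals, we obtain Eq.~(\ref{decay}).

Now let $\Psi_1$ be given, and let us solve $\Psi=\partial_\Psi\cT(0,0)\Psi+\Psi_1$. We have $\delta\cN=\delta\cN_1$ at once. The differences $p_2=p-p_1$ and $\phi_2=\phi-\phi_1$ obey Eqs.~(\ref{linear}) and (\ref{linearbc}) with zero initial data and with additional sources bounded by $\text{const}\cdot\|\Psi_1\|e^{-\nu v}$. For each $x$, the $y$-sections of our domain are convex, contain $y=0$, and are preserved by backward rays. Hence Picard iteration gives a unique solution, holomorphic in $x$.

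As long as the section is the whole of $\Omega_v$, Eq.~(\ref{decay}) gives, up to constants,
\begin{gather*}
 \sup_y|p_2(v)|\lesssim\int_0^ve^{-9H(v-t)/4}\bigl(e^{-3Ht}|\phi_2|+e^{-\nu t}\|\Psi_1\|\bigr)dt,\\
 |\phi_2(v)|\lesssim\|\Psi_1\|+\int_0^v\bigl(\sup_y|p_2|+e^{-3Ht}|\phi_2|\bigr)dt .
\end{gather*}
Inserting the first line in the second and using Gronwall's inequality, we get $|\phi_2|\lesssim\|\Psi_1\|$. Since $\nu<9H/4$, we then get $|p_2|\lesssim e^{-\nu v}\|\Psi_1\|$. The section is the whole of $\Omega_v$ while $e^{\kappa v}(|x|-1/2)\leq1/4$, and it is empty once this quantity reaches $1/2$. The interval in between has length at most $\kappa^{-1}\ln2$, so it only changes the constants.

Substituting these bounds in the integral equations and using Eq.~(\ref{integrals}), we find in turn that $p\in\cB_\nu$, $\phi\in\cB_0$, $\partial_x\phi\in\cB_0$ and $\pi_A\in\cB_0$, with norms controlled by $\|\Psi_1\|$. Thus the inverse exists and is bounded.

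By the implicit function theorem, Eq.~(\ref{fixed}) has a unique small solution for all small $(\tau,\Psi_{\rm in})$, and this solution depends holomorphically on $(\tau,\Psi_{\rm in})$. It is smooth in $v$, since the equations express $v$-derivatives through holomorphic quantities. For real data and real $\tau$ it is real at real points, by uniqueness.

\bigskip

Let us apply this to the data (\ref{data}). Take analytic coordinates centered at $x_0$ with $q_{ij}(x_0)=\delta_{ij}$. Rescale them so that the unit ball corresponds to a ball of small radius $\varrho$, and put $\tau=\epsilon^2/\varrho^2$. We may assume that $\ell_0$ is so small that $\psi$ is holomorphic near $\overline{\Omega_0}$. Then $\Psi_{\rm in}$ is holomorphic in $\tau$ and has norm $O(\varrho)$, uniformly for $|\tau|\leq1$, whatever the overall variation of $q$, $\mu$ and $\rho_{A0}$ on $\Sigma$. We fix $\varrho$ small. We obtain a solution which is holomorphic in a disk $|\tau|<\tau_0$ and whose domain contains the part of $\cV$ with $|x|\leq1/2$.

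At $\tau=0$ the equations for the metric and the densities contain $x$ only as a parameter. They are solved by Eqs.~(\ref{frw})--(\ref{background}) with the constants at $x$, and $\pi_A$ follows by integration. This explicit solution has norm $O(\varrho)$, because $\dot a/a$ and $b$ depend on the constants only through terms which are $O(e^{-3Hv})$. By uniqueness, it is the leading term of our solution.

Finitely many of the balls $|x|<1/8$ cover $\Sigma$, and the solutions agree on their overlaps. Indeed, the reduced system is covariant under changes of the coordinates $x$. At each real $x$, the coefficient of $\epsilon^{2j}$ in the metric and in $\cN_A$ obeys a linear system of the type (\ref{linear}), (\ref{linearbc}). Its background is the homogeneous solution at $x$, and its sources are built from lower coefficients. The interval $0\leq y\leq Y_*$ is preserved by the backward rays of that background, so Gronwall's inequality gives uniqueness. The coefficient in $\pi_A$ then follows by integration, and induction on $j$ shows that the series coincide. This proves (b).

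The squared norm of the conormal to $y=Y_*$ is $F+2\partial_vY_*+O(\epsilon^2)$, which is uniformly negative for small $\epsilon$. Thus this boundary is spacelike, with $\cV$ to its past. The null piece of the boundary at $v=v_1$ also has $\cV$ to its past. At $r=r_h/2$ both $\bar X$ and $\bar W$ are negative, so the surfaces in (a) are trapped. On the brane, $\cH+\sigma=\dot a/a+O(\epsilon^2)$ is positive definite. Hence $v$ is a concave function of the affine parameter along causal geodesics, and since $\Sigma$ is compact these are future complete.

To finish the proof of (a) we must check the remaining bulk equations. The tensor $E_{ab}=R_{ab}+4k^2g^{(5)}_{ab}$ can have only the components $E_{NN}$, $E_{Li}$ and $E_{LL}$. It is therefore trace-free, and the Bianchi identity reads $\nabla^aE_{ab}=0$. Contraction with $N$ gives
\begin{equation}
 L(E_{NN})+(\tr W-F')E_{NN}=0 .
 \label{bianchi}
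\end{equation}
The vector $L$ points out of $\cV$ both on the brane and at $y=Y_*$, so its integral curves can be traced back to $v=0$. There $E_{NN}=0$ by the choice of $R$, and hence $E_{NN}=0$ everywhere.

By the Codazzi equation and Eq.~(\ref{junction}), the normal-tangential components of $E$ on the brane are proportional to $\nabla^\mu T_{\mu\nu}$, which vanishes. This gives $E_{Li}=0$ and $E_{LL}=E_{NN}/4=0$ at $y=0$. The remaining Bianchi identities are $E_{Li}'+(\tr X)E_{Li}=0$ and then $E_{LL}'+(\tr X)E_{LL}=0$. Thus $E=0$, and (a) is proved.

\bigskip

We turn to the cosmological equations (c). We work in one patch, with complex $|x|<1/4$, complex $|\tau|<\tau_0$ and $v\geq v_2$. We restrict $y$ to the smaller rectangle with right edge $1/\lambda$ and with $\ell$ halved. The estimate (\ref{decay}) for $T_\infty$ holds there by the same proof. Since we are now at a fixed distance from the boundary of the original domain, Cauchy's estimates cost no factor $e^{\kappa v}$.

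The quantities $\delta X$, $\delta W$, $\delta F$ and $\zeta$ are $O(e^{-\nu v})$ together with their derivatives, and $g$ approaches a limit independent of $y$ at the same rate. Recall that $\nu\geq7H/4$. It follows that
\[
 \cR=\frac{e^{-2Hv}\cR_\infty(x)}{(1-\beta y)^2}+O(e^{-3Hv})
\]
for some $\cR_\infty$. Equations~(\ref{def}) and (\ref{evol}) imply $\partial_vX=V'+2[X,V]$, where $V=W+\frac12FX+\frac12\gamma^{-1}\cL_U\gamma$. We take the trace-free parts of this identity and of Eqs.~(\ref{ij}) and (\ref{bc}). Up to errors $O(e^{-3Hv})$, they are
\begin{gather*}
 \partial_v\hat X=\bigl(\hat W+\tfrac12F_\infty\hat X\bigr)',\qquad \hat W=\tfrac12\hat X\quad\text{at }y=0,\\
 2\hat W'+3X_\infty\hat W+3W_\infty\hat X=-\frac{e^{-2Hv}\hat\cR_\infty}{(1-\beta y)^2}.
\end{gather*}
Without the errors, these have the exact solution
\[
 \hat X=-\frac{e^{-2Hv}\hat\cR_\infty}{H(1-\beta y)^2},\qquad
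 \hat W=-\frac{e^{-2Hv}\hat\cR_\infty}{2H}\,\frac{1-\alpha y}{1-\beta y}.
\]
By Eq.~(\ref{decay}), the true solution differs from this by $O(e^{-9Hv/4})$. The evolution equations give the same bound for the $v$-derivative of the difference at $y=0$. Since $\sigma=\hat W+\hat X/2$ on the brane, we obtain
\begin{equation}
 \sigma=-\hat\cR/H+O(e^{-9Hv/4}),\qquad \Pi=O(e^{-9Hv/4}).
 \label{late}
\end{equation}

Put $M=\lambda+T_{00}=-K^i{}_i/3$, and let $\hat K$ be the trace-free part of $K^i{}_j$. The contracted Gauss equation and energy conservation on the brane are
\begin{gather}
 6\partial_v\cH+12\cH^2+\tr\sigma^2+\tr\cR=-12k^2+6M^2+6MK_{00}-\tr\hat K^2+2\zeta^i\zeta_i, \label{gauss}\\
 \partial_vM=-\cH(M-K_{00})+\tfrac13\tr(\sigma\hat K)-\tfrac13D^i\zeta_i . \label{energy}
\end{gather}
They hold for real $x$ and $\tau>0$ by (a), and for complex values by analytic continuation. The right-hand side of Eq.~(\ref{gauss}) is $12H^2+O(e^{-3Hv})$. Integrating this equation, we get
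\begin{equation}
 \cH=H-\frac{\tr\cR}{12H}+O(e^{-3Hv}).
 \label{hubble}
\end{equation}

Now regard the first equation in (\ref{friedmann}) as the definition of $\cC$, and differentiate it. We use Eqs.~(\ref{gauss}) and (\ref{energy}), and the variation of the scalar curvature,
\[
 \partial_v\tr\cR=-2\cH\tr\cR-2\tr(\sigma\hat\cR)+2D_iD_j\sigma^{ij}-4D^2\cH .
\]
The result is the exact identity
\begin{equation}
\begin{split}
 \frac{3\,\partial_v\cC}{\cA^4}={}&-\tr(\sigma\Pi)+\bigl(D_iD_j\sigma^{ij}-2D^2\cH\bigr)\\
 &+2M\bigl(D^i\zeta_i-\tr(\sigma\hat K)\bigr)-\cH\bigl(\tr\hat K^2-2\zeta^i\zeta_i\bigr).
\end{split}
 \label{balance}
\end{equation}
On the brane $\zeta_i$ and $\hat K$ are $O(e^{-3Hv})$, so the second line is $O(e^{-5Hv})$. The first term is $O(e^{-17Hv/4})$ by Eq.~(\ref{late}). Each of the two terms in the first bracket is of order $e^{-4Hv}$, which alone would let $\cC$ grow like $\ln\cA$. However, their leading parts cancel, by Eqs.~(\ref{late}) and (\ref{hubble}) and the identity $D_iD_j\hat\cR^{ij}=\frac16D^2\tr\cR$. What remains is $O(e^{-17Hv/4})$. Therefore $\partial_v\cC=O(e^{-Hv/4})$.

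These bounds are uniform in $\tau$, and they extend trivially to $v\leq v_2$. The quantities $\sigma+\hat\cR/H$, $\Pi$, $\partial_v\cC$ and $\cC|_{v=0}-\mu(x)$ are holomorphic in $\tau$ and vanish at $\tau=0$. By the Schwarz lemma, each bound gains a factor $\epsilon^2$. Integrating $\partial_v\cC$, we obtain Eqs.~(\ref{friedmann}) and (\ref{shear}). This completes the proof.

\bigskip

Let us interpret the result. We have $(\lambda+T_{00})^2-k^2=H^2+2\lambda T_{00}+T_{00}^2$. Thus for $T_{00}\ll\lambda$, Eq.~(\ref{friedmann}) is the Hamiltonian constraint of general relativity with cosmological constant $3H^2$ and $8\pi G_N=\lambda\kappa_5^2$, plus the dark radiation $\cC/\cA^4$. The curvature and matter terms eventually exceed the dark radiation by arbitrarily large factors. Nevertheless, the error in Eq.~(\ref{friedmann}) is small compared with the dark radiation itself at all times. The tensor $\Pi$ is the trace-free spatial part of the Einstein tensor of the brane. By the equations of Ref.~\cite{SMS}, it is the Weyl anisotropic stress up to matter terms which are $O(\epsilon^2e^{-3Hv})$. Hence this stress is fixed by the initial data, and it decays faster than the spatial curvature. The shear obeys the same leading late-time law as in four dimensions~\cite{Starobinsky,Rendall}.

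For a flat torus with constant $\mu$ and $\rho_{A0}$ and with $\pi_{A0}=\psi=0$, the solution is exactly that of Ref.~\cite{Mukohyama}. The implicit function theorem applies to an open ball of data and gives continuous dependence in norms which are uniform in time. Thus, on a sufficiently large torus, this solution is nonlinearly stable to the future under all changes of $(q,\mu,\rho_{A0},\pi_{A0},\psi)$ which are small on a fixed complex neighborhood.

The hypotheses limit the result in several ways. The data are analytic, and their wavelength is so long that it never enters the Hubble radius. We say nothing about the bulk beyond $y=Y_*$, which cannot affect the brane, or about times before $v=0$. For the tuned tension $\lambda=k$ with no vacuum energy, the same construction works on any finite interval $0\leq v\leq v_1$, with Gronwall's inequality in place of Eq.~(\ref{decay}). It gives the solution and its convergent expansion on that interval, but it does not reach $v=\infty$.

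\bigskip

To summarize, the homogeneous brane-world solutions with positive effective cosmological constant and a bulk black hole belong to a family of future-complete solutions with no symmetry. In this family the spatial metric, the densities, the bulk gravitational waves and the amount of dark radiation are free analytic functions. The gradient expansion converges uniformly in time, and its leading term is the homogeneous solution at each point. The dark radiation decreases as the inverse fourth power of the local scale factor, with a coefficient which differs from the initial function $\mu(x)$ by $O(\epsilon^2)$ for all time.

\end{document}
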